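# A sharp Landau–Gonek formula for the sum of χ(ρ)X^ρ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durkan, Hughes and Pearce-Crump gave a formula for $\sum_{T<\gamma\le 2T}\chi(\rho)X^\rho$ whose error term is at least $(T^{1/2}+XT^{-1/2})\log^2T$. We replace the sharp cut-off in their sum over prime powers by an explicit Fresnel integral. The resulting formula holds for all $X>0$ and all intervals of ordinates, with an error governed by the zeros near the two endpoints. On the Riemann Hypothesis the error is $O(X^{1/2}\log T)$, and this order is attained. Unconditionally it is $O(X^{1/2}T^\varepsilon)$ for almost all $T$ when $1\le X\le T^C$. For the original main term we show that the stated error bound fails when $X$ lies between $T^{1/2+\varepsilon}$ and $T^{3/2-\varepsilon}$. We correct and sharpen that bound, and we find the mean square of the error asymptotically.

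## 1. Introduction

Write $e(x)=e^{2\pi ix}$, $s=\sigma+it$ and $\zeta(s)=\chi(s)\zeta(1-s)$. Let $\rho=\beta+i\gamma$ run over the non-trivial zeros of $\zeta$, with multiplicity, and put $\Theta=\sup\beta$. The Riemann Hypothesis (RH) says that $\Theta=\frac12$. Set
$$S(X,T)=\sum_{T<\gamma\le2T}\chi(\rho)X^\rho,\qquad N=N(X,T)=\max\Big(\frac{T}{2\pi X},\frac{2\pi X}{T}\Big),$$
$$V=T^{1/2}+XT^{-1/2}\asymp (XN)^{1/2}.$$

Let $\mathcal Q$ consist of $1$, the prime powers $n$, and their reciprocals. Put
$$c(n)=-\Lambda(n),\qquad c(1)=\log X,\qquad c(1/n)=-\Lambda(n)/n,$$
$$M(X,T)=X\sum_{\substack{q\in\mathcal Q\\ T<2\pi qX\le 2T}}c(q)e(qX),\qquad D(X,T)=S(X,T)-M(X,T).$$

### 1.1 Previous results

The main theorem of Durkan, Hughes and Pearce-Crump [5, Theorem 5] has three cases, which together give the main term $M(X,T)$. It states that for $X\ge1$ and $T>1$,
$$D(X,T)\ll T^{1/2}\log^2T+\frac{X^{1+1/\log T}\log^2T}{T^{1/2}}+\sum_{j=1,2}\frac{T^{3/2}\log T}{|jT-2\pi X|+T^{1/2}}.\tag{1}$$
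I know of no later improvement. For fixed $X$, the error $O_X(T^{1/2}\log^2T)$ was obtained earlier by Banks [3, §3]. On RH, Fujii [6] treated the essentially equivalent sum $\sum\exp(i\gamma\log(\gamma/2\pi eX))$ for $X\ll T$. His prime sum also has a sharp cut-off, and for fixed $X$ his error term is of size $T^{1/2+o(1)}$.

Two recent announcements concern $\Theta$. The preprint [10] gives $\Theta\le7/8$, and a proof of RH was announced by Alpöge in November 2026 (see the account in [13, §6.2]). I have not checked either, and no proof below uses them. The results are stated in terms of $\Theta$, so either can be inserted directly.

### 1.2 The bound (1) needs a correction

Take a large $T_0$ such that neither $T_0$ nor $2T_0$ is an ordinate. Let $p\le T_0^{1/2-\varepsilon}$ be an odd prime, let $q=p$ or $q=1/p$, and put $X=T_0/(2\pi q)$.

At $T=T_0$ the function $S(X,T)$ is continuous in $T$. Since $2q\notin\mathcal Q$, the function $M(X,T)$ has a jump there of modulus
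$$X|c(q)|\asymp\min(X,T_0)\log p\gg VT_0^{\varepsilon}.$$
But the right side of (1) is $O(V\log^2T_0)$ near $T_0$. So (1) is false as stated. For $p=3$ the error has order at least $T$.

The slip is in Lemmas 8 and 10 of [5]. There a sum over $n$ is replaced by an integral, although the summand has a peak of width $N/\sqrt T$, which can be less than $1$.

### 1.3 New results

Define
$$\Psi(x)=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int_x^\infty e^{-iu^2/2}\,du,\qquad \eta(\lambda)=\operatorname{sgn}(\lambda-1)\sqrt{2(\lambda-1-\log\lambda)}.$$
Then $\Psi(x)+\Psi(-x)=1$. The function $\eta$ is real analytic and increasing on $(0,\infty)$, with $\eta'(1)=1$.

Fix a smooth $\omega:(0,\infty)\to[0,1]$ that is supported in $|\log\lambda|\le\frac14$ and equals $1$ near $\lambda=1$. Our replacement for the cut-off $\mathbf 1_{\lambda\le1}$ is the smooth function
$$W_T(\lambda)=\omega(\lambda)\Psi\big(\sqrt T\,\eta(\lambda)\big)+(1-\omega(\lambda))\mathbf 1_{\lambda\le1}.$$
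Fix $A\ge2$ and put
$$Z(X,T)=X^{1/2}\sum_\rho\frac{(X/T)^{\beta-1/2}}{(1+|\gamma-T|)^A}.$$
This is essentially the sum of $|\chi(\rho)X^\rho|$ over the zeros within bounded distance of height $T$. Implied constants may depend on $\omega$, $A$, and on $C$ and $\varepsilon$ where these occur.

**Theorem 1.** *Let $X>0$ and $2\le T_1<T_2$. Put $w(r)=W_{T_2}(2\pi r/T_2)-W_{T_1}(2\pi r/T_1)$ and*
$$\widetilde M=X\sum_{q\in\mathcal Q}c(q)e(qX)w(qX),\qquad P=\int_0^\infty\Big(1+\frac Xr\Big)e(r)w(r)\,dr.$$
*The sum $\widetilde M$ is finite, $P\ll(1+X)T_1^{-A}$, and unconditionally*
$$\sum_{T_1<\gamma\le T_2}\chi(\rho)X^\rho=\widetilde M+P+E,$$
*where*
$$E\ll Z(X,T_1)+Z(X,T_2)\ll X^{1/2}\sum_{j=1,2}N(X,T_j)^{\Theta-1/2}\log T_j.$$

**Corollary 2.** *Take $(T_1,T_2)=(T,2T)$, and fix $C\ge1$ and $\varepsilon>0$.*

*(a) For $1\le X\le T^C$ we have $S(X,T)=\widetilde M+O(X^{1/2}N^{\Theta-1/2}\log T)$.*

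*(b) There is $\delta>0$ with the following property. For all $T\in[U,2U]$ outside a set of measure $O(U^{1-\delta})$, we have $S(X,T)=\widetilde M+O(X^{1/2}T^\varepsilon)$ for all $1\le X\le T^C$ simultaneously.*

For $1\le X\le T$ the error terms compare as follows.

| Result | Error term |
|---|---|
| Stated in [5] | $T^{1/2}\log^2T$, plus transition terms |
| Corollary 2(a) with the trivial $\Theta\le1$ | $T^{1/2}\log T$ |
| Corollary 2(a) with $\Theta\le7/8$ | $X^{1/8}T^{3/8}\log T$ |
| Corollary 2(b), unconditional, almost all $T$ | $X^{1/2}T^\varepsilon$ |
| Corollary 2(a) on RH | $X^{1/2}\log T$ |

Taking $T_1=2$ in Theorem 1 gives the complete sum. For example, on RH,
$$\sum_{0<\gamma\le T}\chi(\rho)=-\sum_n\Lambda(n)W_T(2\pi n/T)+O(\log T).$$

The next theorem shows in what sense these bounds are best possible.

**Theorem 3.** *(a) Assume RH and take $(T_1,T_2)=(T,2T)$. For every sufficiently large $T$,*
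$$\sup_{X\ge1}X^{-1/2}|E|\asymp\log T.$$

*(b) Unconditionally, let $\beta_0+i\gamma_0$ be a zero with $\gamma_0$ sufficiently large. For every $X>0$ and every continuous function $m(T)$,*
$$\limsup_{T\to\gamma_0}\Big|\sum_{0<\gamma\le T}\chi(\rho)X^\rho-m(T)\Big|\gg X^{1/2}N(X,\gamma_0)^{|\beta_0-1/2|}.$$

We now return to the main term $M$ of [5]. Write $\lambda_q=2\pi qX/T$, let $q^*$ be an element of $\mathcal Q$ nearest to $T/(2\pi X)$, and put
$$F(X,T)=Xc(q^*)e(q^*X)\big(W_T(\lambda_{q^*})-\mathbf 1_{\lambda_{q^*}\le1}\big).$$
By (4) and (5) below,
$$F(X,T)\ll\frac{X|c(q^*)|\,T^{1/2}}{|T-2\pi q^*X|+T^{1/2}}.$$
The bound (1) accounts for such a term only when $q^*=1$.

**Theorem 4.** *Let $X\ge1$ and $T\ge10$.*

*(a) We have $D(X,T)=F(X,2T)-F(X,T)+O(V\log T\log\log T)$.*

*(b) If $X\le T^{1/2-\varepsilon}$ or $X\ge T^{3/2+\varepsilon}$, then $D(X,T)\ll V\log T$.*

*(c) On RH, if $X\le T^{1/2-\varepsilon}$, then $D(X,T)\ll T^{1/2}\log(X\log T)$.*

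*(d) If $X\ge T^2$, then $D(X,T)\ll X^\Theta T^{1-\Theta}\log^2X+X/T$.*

Parts (a), (b) and (d) are unconditional. On RH and for $X\ll T$, parts (a) and (b) are of the same type as Fujii's theorem, and I claim no novelty for that case. I also do not claim that the bounds in Theorem 4 are optimal. The mean square of $D$, however, can be determined.

**Theorem 5.** *Let $L=\max(U/Y,Y/U)$ and suppose that $100\le L\le U$. Unconditionally,*
$$\frac1{(\log2)^2}\int_U^{2U}\!\!\int_Y^{2Y}\frac{|D(X,T)|^2}{XT^{1/2}}\,\frac{dX}X\frac{dT}T=\frac{1+\sqrt2}{2\pi^{3/2}}\log L+O\Big(1+\frac{L\log L}U\Big).$$

So when $L\to\infty$ and $L=o(U)$, the root mean square of $D$ has order $X^{1/2}T^{1/4}\sqrt{\log L}$. For $X\le T^{1/2-\varepsilon}$ this saves a power of $T$ over (1) on average. It also shows that the main term $M$ cannot give the accuracy of Theorem 1, even on RH.

### 1.4 Method

We apply the Guinand–Weil explicit formula to $re(r)w(r)$. The main point, Lemma 6, is that the Mellin transform of this function is $\chi(s)$ cut off to $T_1<t\le T_2$, with transitions of bounded width.

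Smoothed formulas of Landau type appear in [1, 2, 8], but there the sum over zeros carries a weight. Here that sum stays sharp. The variable $\eta$ comes from Temme's uniform asymptotics for the incomplete gamma function [11]. Berry and Keating [4] used an error-function cut-off in a similar spirit for the Riemann–Siegel formula.

### 1.5 Standard facts

The following can be found in [12]. The zeros are symmetric under $\rho\mapsto1-\bar\rho$. There are $O(\log(2+|t|))$ zeros with $|\gamma-t|\le1$. For a suitable absolute constant $C_1$ and all $T\ge2$, there are $\gg\log T$ zeros with $|\gamma-T|\le C_1$. Hence
$$X^{1/2}\log T\ll Z(X,T)\ll X^{1/2}N^{\Theta-1/2}\log T.\tag{2}$$

For $0\le\sigma\le1$ and $t\ge2$, Stirling's formula gives
$$\chi(s)=(t/2\pi)^{1/2-s}e^{i(t+\pi/4)}\big(1+O(1/t)\big).\tag{3}$$

Ingham's theorem [7] says that, uniformly for $\frac12\le\sigma\le1$, the number of zeros with $\beta\ge\sigma$ and $|\gamma|\le U$ is $O(U^{3(1-\sigma)/(2-\sigma)}\log^5U)$.

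## 2. The weight and its Mellin transform

Let $T\ge2$, and write $\tau=T/2\pi$ throughout. For $x\ge0$, rotating the path of integration to $u=x+e^{-i\pi/4}v$ gives
$$\Psi(x)=e^{-ix^2/2}\Psi_0(x),\qquad \Psi_0(x)=\frac1{\sqrt{2\pi}}\int_0^\infty\exp\big(-\tfrac12v^2-e^{i\pi/4}xv\big)\,dv.$$
Differentiating under the integral gives $\Psi_0^{(j)}(x)\ll_j(1+x)^{-j-1}$. Therefore
$$W_T(\lambda)-\mathbf 1_{\lambda\le1}=e^{iT(1-\lambda)}\lambda^{iT}b_T(\lambda),\qquad b_T(\lambda)=\pm\,\omega(\lambda)\Psi_0\big(\sqrt T|\eta(\lambda)|\big),\tag{4}$$
with the upper sign for $\lambda>1$ and the lower sign for $\lambda\le1$. Since $|\eta(\lambda)|\asymp|\lambda-1|$ on the support of $\omega$,
$$b_T^{(j)}(\lambda)\ll_jT^{j/2}\big(1+\sqrt T|\lambda-1|\big)^{-j-1}\qquad(\lambda\ne1\text{ or }j=0).\tag{5}$$

Differentiating the definition of $W_T$ gives $W_T'(\lambda)=-\sqrt Te^{iT(1-\lambda)}\lambda^{iT}g(\lambda)$, where
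$$g=\frac{e^{i\pi/4}}{\sqrt{2\pi}}\,\omega\eta'\mp T^{-1/2}\omega'\,\Psi_0(\sqrt T|\eta|).$$
Because $\omega'$ vanishes near $1$, the function $g$ is smooth, and $g^{(j)}\ll_j1$ uniformly in $T$. It is supported in $|\log\lambda|\le\frac14$. Integrating,
$$W_T(\lambda)=\sqrt Te^{iT}\int_\lambda^\infty g(y)y^{iT}e^{-iTy}\,dy,\qquad \sqrt Te^{iT}\int_0^\infty g(y)y^{iT}e^{-iTy}\,dy=1.\tag{6}$$

For $0<\sigma<1$ define
$$h_T(s)=\int_0^\infty e(r)W_T(r/\tau)r^{-s}\,dr,\qquad \chi_+(s)=(2\pi)^{s-1}\Gamma(1-s)e^{i\pi(1-s)/2}.$$
From $\chi(s)=2(2\pi)^{s-1}\Gamma(1-s)\sin(\pi s/2)$ we get $\chi(s)=(1-e^{i\pi s})\chi_+(s)$.

**Lemma 6.** *Uniformly for $0<\sigma<1$, $t\in\mathbb R$ and $T\ge2$,*
$$h_T(s)=\chi_+(s)\mathbf 1_{t\le T}+O\big(T^{1/2-\sigma}(1+|t-T|)^{-A}\big).$$

*Proof.* Put $r=\tau\lambda$, insert the first formula of (6), interchange the integrals, and put $\lambda=vy$. This gives
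$$h_T(s)=\tau^{1-s}\sqrt Te^{iT}\int_0^1v^{-s}G(v)\,dv,\qquad G(v)=\int_0^\infty g(y)y^{1-\sigma}e^{i\Phi(y)}\,dy,\tag{7}$$
where $\Phi(y)=(T-t)\log y+T(v-1)y$.

The improper integral
$$\int_0^\infty v^{-s}e^{iTyv}\,dv=\Gamma(1-s)(Ty)^{s-1}e^{i\pi(1-s)/2}$$
converges uniformly for $y$ in the support of $g$. So the second formula of (6) yields the exact identity
$$\tau^{1-s}\sqrt Te^{iT}\int_0^\infty v^{-s}G(v)\,dv=\chi_+(s).\tag{8}$$

Suppose that $(T-t)(v-1)\ge0$, and put $\Delta=|t-T|+T|v-1|$. The two terms of $\Phi'(y)=(T-t)/y+T(v-1)$ then have the same sign. Hence $|\Phi'|\asymp\Delta$ and $\Phi^{(j)}\ll_j\Delta$ on the support of $g$. Integrating by parts repeatedly, or estimating trivially if $\Delta\le1$, we obtain
$$G(v)\ll(1+\Delta)^{-A-1},\qquad G'(v)\ll T(1+\Delta)^{-A-1}.\tag{9}$$

If $t\le T$, then (9) applies for $v\ge1$, and
$$\int_1^\infty v^{-s}G(v)\,dv\ll T^{-1}(1+|t-T|)^{-A}.$$
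Subtracting (7) from (8) proves the lemma in this case.

If $t>T$, then (9) applies for $v\le1$, and the same bound holds for $\int_{1/2}^1v^{-s}G(v)\,dv$. Since $|1-s|>T$, we also have
$$\int_0^{1/2}v^{-s}G(v)\,dv=\frac{2^{s-1}G(\frac12)}{1-s}-\frac1{1-s}\int_0^{1/2}v^{1-s}G'(v)\,dv\ll(T+|t-T|)^{-A-1}.$$
Now (7) finishes the proof. ∎

## 3. Proof of Theorem 1 and Corollary 2

**The explicit formula.** Let $k\in C_c^\infty(0,\infty)$ and $h(s)=\int_0^\infty k(r)r^{-s-1}dr$. Then for $X>0$,
$$\sum_\rho h(\rho)X^\rho=h(0)+h(1)X-\sum_n\Lambda(n)\Big(k\Big(\frac Xn\Big)+\frac{k(nX)}n\Big)+J,\tag{10}$$
where
$$J=\frac1{2\pi}\int_{\mathbb R}h(\tfrac12+it)X^{1/2+it}\ell(t)\,dt,$$
$$\ell(t)=-\frac{\chi'}\chi(\tfrac12+it)=\operatorname{Re}\frac{\Gamma'}\Gamma\Big(\frac14+\frac{it}2\Big)-\log\pi.$$

To check the normalisation, integrate $\frac{\zeta'}\zeta(s)h(s)X^s$ around the strip $-\frac12\le\sigma\le\frac32$. On the left edge use $\frac{\zeta'}\zeta(s)=\frac{\chi'}\chi(s)-\frac{\zeta'}\zeta(1-s)$. Then move the $\chi'/\chi$ integral to $\sigma=\frac12$, passing the simple zero of $\chi$ at $0$.

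The function $\ell(t)$ is $O(\log(2+|t|))$ and is increasing for $t>0$.

**Proof of Theorem 1.** Take $k(r)=re(r)w(r)$. It is smooth and supported in $e^{-1/4}T_1\le2\pi r\le e^{1/4}T_2$. For $0<\sigma<1$ we have $h=h_{T_2}-h_{T_1}$. Put
$$R(s)=\chi(s)\mathbf 1_{T_1<t\le T_2}-h(s).$$
For $t>T_1$,
$$\chi(s)-\chi_+(s)\ll t^{1/2-\sigma}e^{-\pi t}\ll T_1^{1/2-\sigma}(1+t-T_1)^{-A}.$$
So Lemma 6 gives
$$R(s)\ll\sum_{j=1,2}T_j^{1/2-\sigma}(1+|t-T_j|)^{-A}.\tag{11}$$
By continuity in $\sigma$, this holds for $0\le\sigma\le1$.

We have $P=h(0)+h(1)X$. Applying (11) with $A+1$ in place of $A$ gives $P\ll(1+X)T_1^{-A}$.

The sum over $n$ in (10), with its sign, is $\widetilde M-k(X)\log X$. Therefore
$$E=\sum_\rho R(\rho)X^\rho+\big(J-k(X)\log X\big).\tag{12}$$
By (11), the sum over zeros is $O(Z(X,T_1)+Z(X,T_2))$. In view of (2), it remains to prove
$$J=k(X)\log X+O(X^{1/2}\log T_2).\tag{13}$$

Let $f(t)=\chi(\frac12+it)X^{1/2+it}$, so that $|f|=X^{1/2}$ and $f'=i(\log X-\ell)f$. Using (11) and then this differential equation, we get
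$$J=\frac1{2\pi}\int_{T_1}^{T_2}f\ell\,dt+O(X^{1/2}\log T_2)=\frac{\log X}{2\pi}\int_{T_1}^{T_2}f\,dt+O(X^{1/2}\log T_2).$$
By Mellin inversion and (11),
$$k(X)=\frac1{2\pi}\int_{T_1}^{T_2}f\,dt+O(X^{1/2}).$$
This proves (13) when $|\log X|\le C_0\log T_2$, for any fixed $C_0$.

Suppose instead that $|\log X|>C_0\log T_2$, with $C_0$ large. Then $k(X)=0$, and $|\log X-\ell(t)|\ge\frac12|\log X|$ on $[T_1,T_2]$. Since $\ell$ is monotone, the first derivative test gives $\int_{T_1}^{T_2}f\,dt\ll X^{1/2}/|\log X|$. So (13) holds in this case too. ∎

**Proof of Corollary 2.** If $A\ge C$, then $P\ll1$. This gives (a).

For (b), put $\varepsilon'=\varepsilon/(2C)$. By Ingham's theorem and symmetry, there is $\delta\in(0,\frac12)$ such that only $O(U^{1-2\delta})$ zeros have $|\gamma|\le5U$ and $|\beta-\frac12|>\varepsilon'$. Discard those $T$ for which $T$ or $2T$ lies within $U^\delta$ of the ordinate of such a zero. They form a set of measure $O(U^{1-\delta})$.

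For the remaining $T$ and $j=1,2$,
$$Z(X,jT)\ll X^{1/2}\big(N^{\varepsilon'}+N^{1/2}U^{-\delta(A-2)}\big)\log U.$$
Since $N\ll T^C$, this is $O(X^{1/2}T^\varepsilon)$ once $A$ is large enough. ∎

## 4. Proof of Theorem 3

**(a)** The upper bound is Theorem 1. For the lower bound, fix $T$ and put
$$\Sigma(u)=\sum_\rho R(\rho)e^{i\gamma u}.$$
As $X\to\infty$, we have $k(X)=0$ eventually, and $X^{-1/2}J\to0$ by the Riemann–Lebesgue lemma. So on RH, (12) gives $X^{-1/2}E=\Sigma(\log X)+o(1)$.

The series for $\Sigma$ converges absolutely. Hence $\Sigma$ is uniformly almost periodic, and $\limsup_{u\to\infty}|\Sigma(u)|=\sup_{\mathbb R}|\Sigma|$. It suffices to show that this supremum is $\gg\log T$.

By (3) and (11), the holomorphic functions $\chi(s)\tau^{s-1/2}$ and $h(s)\tau^{s-1/2}$ are $O(1)$ for $0\le\sigma\le1$ and $|t-T|\le2$. By Cauchy's estimate, the function
$$R_0(t)=R(\tfrac12+it)\tau^{it}$$
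has derivative $O(1)$ on each of $(T-1,T)$ and $(T,T+1)$. At $t=T$ it has a jump of modulus $1$, so one of its one-sided limits $z$ satisfies $|z|\ge\frac12$. On that side there is an interval $[t_0-\delta,t_0+\delta]$ on which $|R_0-z|\le\frac14$, with $\delta>0$ independent of $T$.

Let $K\ge0$ be the Fejér kernel with $\int K(u)e^{iux}du=\max(0,1-|x|/\delta)$. Then $\int K=1$, and
$$\begin{aligned}\sup|\Sigma|&\ge\Big|\int\Sigma(u+\log\tau)e^{-it_0u}K(u)\,du\Big|\\&=\Big|\sum_{|\gamma-t_0|\le\delta}R_0(\gamma)\Big(1-\frac{|\gamma-t_0|}\delta\Big)\Big|\ \ge\ \frac18\,\#\{\rho:|\gamma-t_0|\le\delta/2\}.\end{aligned}$$
On RH, the remainder in the Riemann–von Mangoldt formula is $O(\log T/\log\log T)$, by Littlewood's theorem [12, Theorem 14.13]. So the last count is $\gg\log T$ for large $T$.

**(b)** The sum jumps at $T=\gamma_0$ by $\sum_{\gamma=\gamma_0}\chi(\rho)X^\rho$. By (3), each term of this jump is a common unimodular factor times
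$$X^{1/2}(2\pi X/\gamma_0)^{\beta-1/2}\big(1+O(1/\gamma_0)\big).$$
So the terms cannot cancel. Both $\beta=\beta_0$ and $\beta=1-\beta_0$ occur, so the jump has modulus $\gg X^{1/2}N(X,\gamma_0)^{|\beta_0-1/2|}$. Since $m$ is continuous, the limit superior is at least half of this modulus. ∎

## 5. Proof of Theorem 4

Put
$$B(X,T)=X\sum_qc(q)e(qX)\big(W_T(\lambda_q)-\mathbf 1_{\lambda_q\le1}\big)=Xe^{iT}\sum_qc(q)\lambda_q^{iT}b_T(\lambda_q).\tag{14}$$
The second equality uses (4) and $e(qX)=e^{iT\lambda_q}$. Theorem 1 gives
$$D(X,T)=B(X,2T)-B(X,T)+P+E,\qquad P+E\ll XT^{-2}+VN^{\Theta-1}\log T.\tag{15}$$
The bound for $P+E$ is acceptable in all four parts. We estimate $B(X,T)$; the same arguments apply to $B(X,2T)$.

**Parts (a) and (b).** The term $q=q^*$ of (14) is $F(X,T)$.

If $N\le2$, there are $O(1)$ other terms, and each has $|\lambda_q-1|\gg1$. By (5) they contribute $O(XT^{-1/2}\log T)$.

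Now let $N>2$, and put $H=N/\sqrt T$. The non-zero terms all have $q=n$, or all have $q=1/n$, where $n$ is a prime power in $I=[e^{-1/4}N,e^{1/4}N]$. For these terms,
$$|\lambda_q-1|\asymp\frac{|n-N|}N,\qquad X|c(q)|\asymp\min(X,T)\Lambda(n)\asymp\frac{V\Lambda(n)}H.$$
By (5), the term belonging to $n$ is
$$\ll\frac{V\Lambda(n)}{H+|n-N|}.\tag{16}$$
The points $\lambda_q$ are spaced $\gg1/N$ apart, so $|n-N|\gg1$ unless $q=q^*$.

For $y\ge1$, the number of prime powers $n\in I$ with $|n-N|\le y$ is $O(y/\log2y)$. For those with no prime factor up to $\sqrt y$, this is the upper bound sieve [9, Chapter 3]. For the rest, note that each prime $p\le\sqrt y$ has at most one power in $I$, because $e^{1/2}<2$.

Put $H_1=\max(1,H)$ and split dyadically according to $|n-N|$. We get
$$B(X,T)-F(X,T)\ll V\sum_{\substack{j\ge0\\2^jH_1\le2N}}\frac{\log N}{\log(2^{j+1}H_1)}.\tag{17}$$
The sum has $O(\log T)$ terms, since $N/H_1\le\sqrt T$.

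If $N\gg T^{1/2+\varepsilon}$, each term is $O(1)$. Also $F\ll V(\log N)/H\ll V$ by (16). This proves (b), and it proves (a) for $N\ge T$.

If $N<T$, the sum in (17) is $\ll\log T\sum_{j\ll\log T}(j+1)^{-1}\ll\log T\log\log T$. This completes (a).

**Parts (c) and (d).** We may assume $N>2$. Fix a smooth function $\vartheta$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For $\delta>0$, write
$$b_T(\lambda)=b_T(\lambda)\vartheta\Big(\frac{\lambda-1}\delta\Big)+\sum_\kappa b_{T,\kappa}(\lambda),$$
$$b_{T,\kappa}(\lambda)=b_T(\lambda)\Big(\vartheta\Big(\frac{\lambda-1}{2\kappa}\Big)-\vartheta\Big(\frac{\lambda-1}\kappa\Big)\Big),$$
where $\kappa$ runs over the numbers $2^j\delta\le1$ with $j\ge0$. Let $B=B_0+\sum_\kappa B_\kappa$ be the corresponding decomposition of (14).

The function $b_{T,\kappa}$ is smooth and supported in $\kappa\le|\lambda-1|\le4\kappa$. By (5), its $j$th derivative is $O_j(\kappa^{-j}(1+\kappa\sqrt T)^{-1})$.

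Apply (10) to $k(r)=r(r/\tau)^{iT}b_{T,\kappa}(r/\tau)$. The sum over $n$, with its sign, is $e^{-iT}B_\kappa$. For $0\le\sigma\le1$, the trivial bound and two integrations by parts give
$$h(s)=\tau^{1-s}\int b_{T,\kappa}(\lambda)\lambda^{iT-s}\,d\lambda\ll\frac{T^{1-\sigma}\kappa}{(1+\kappa\sqrt T)(1+\kappa|t-T|)^2}.$$
We have $T^{1-\beta}X^\beta\ll\sqrt T\,VN^{\Theta-1}$ and
$$\sum_\rho(1+\kappa|\gamma-T|)^{-2}\ll\kappa^{-1}\log(T/\kappa).$$
The integral $J$ is bounded in the same way as the sum over zeros. Hence
$$B_\kappa\ll VN^{\Theta-1}\min(\sqrt T,\kappa^{-1})\log(T/\kappa)+\frac{(T+X)\kappa}{(1+\kappa T)^2}.\tag{18}$$
The last term comes from $h(0)+h(1)X$. Its sum over $\kappa$ is $O(1+X/T)$.

For (c), take $\delta=N^{-1/2}\log T$, which exceeds $T^{-1/2}$. With $\Theta=\frac12$, (18) gives $\sum_\kappa B_\kappa\ll V\ll T^{1/2}$. The part $B_0$ involves only $|n-N|\ll\delta N$. So only $O(\log(2\delta\sqrt T))$ of the dyadic ranges in (17) occur, and each contributes $O(V)$. Thus $B_0\ll T^{1/2}\log(X\log T)$.

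For (d), take $\delta=1/N$. Then $B_0$ has $O(1)$ terms, so $B_0\ll T\log X$. There are $O(\log X)$ values of $\kappa$, and $\sqrt T\,VN^{\Theta-1}\asymp X^\Theta T^{1-\Theta}$. So (18) gives the stated bound. ∎

## 6. Proof of Theorem 5

Let $\langle\cdot\rangle$ denote the average over $X$ and $T$ in the theorem. On this region $N\asymp L\le U$. We use (15).

**Step 1: $P+E$ is negligible.** Since $X\ll U^2$, we have $P\ll1$. Take $A=2$. By Cauchy–Schwarz, for $j=1,2$,
$$\frac{Z(X,jT)^2}X\ll\log U\sum_\rho\frac{U^{|2\beta-1|}}{(1+|\gamma-jT|)^2}.$$
The zeros with $|\gamma|>5U$ contribute $O(\log U)$ to the sum. By Ingham's theorem, the average contribution of the other zeros is
$$\ll\frac1U\sum_{|\gamma|\le5U}U^{|2\beta-1|}\ll\log^6U\max_{1/2\le\sigma\le1}U^{(1-\sigma)(2\sigma-1)/(2-\sigma)}\le U^{1/8}\log^6U.$$
Therefore
$$\big\langle|P+E|^2/(XT^{1/2})\big\rangle\ll U^{-1/3}.\tag{19}$$

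**Step 2: normalisation.** Put $\mathcal B(X,T)=X^{-1/2}T^{-1/4}B(X,T)$. We must evaluate
$$\big\langle|2^{1/4}\mathcal B(X,2T)-\mathcal B(X,T)|^2\big\rangle.\tag{20}$$
Since $L\ge100$, only the terms $q=n$ occur in (14) if $Y<U$, and only the terms $q=1/n$ occur if $Y>U$. In both cases $c(q)=-\Lambda(n)\sqrt{q/n}$. Hence
$$\mathcal B(X,T)=-\frac1{\sqrt{2\pi}}\sum_{n\asymp L}\frac{\Lambda(n)}{\sqrt n}\,e^{iT(1+u_n)}a_T(u_n),$$
where
$$u_n=\log\frac{2\pi X}T\pm\log n,\qquad a_T(u)=T^{1/4}e^{u/2}b_T(e^u).$$
The function $a_T$ is supported in $|u|\le\frac14$. For $T\asymp U$, the bounds for $\Psi_0$ and $\Psi_0'$ give
$$|a_T(u)|+T\,|\partial_Ta_T(u)|\ll\alpha(u):=\frac{U^{1/4}}{1+\sqrt U|u|},\qquad\int_{\mathbb R}\alpha(u)^2du\ll1.$$

**Step 3: off-diagonal terms.** Expand (20), and use the variables $v=\log(2\pi X/T)$ and $T$. The measure becomes $dv\,dT/T$. For fixed $v$, the variable $T$ runs over a subinterval of $[U,2U]$, and the $u_n$ do not depend on $T$.

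Each term of the expansion has a phase $e^{iT\xi}$ and two amplitudes, evaluated at translates $u,u'$ of $v$. Suppose that $|\xi|\ge\xi_0>0$ on the support. One integration by parts bounds the $T$-integral by $O(\alpha(u)\alpha(u')/(U\xi_0))$. By Cauchy–Schwarz in $v$, the whole integral is $O(1/(U\xi_0))$.

In the cross term between $\mathcal B(X,2T)$ and $\mathcal B(X,T)$, we have $\xi=2(1+u)-(1+u')\ge\frac14$. So this term is
$$\ll\frac1U\Big(\sum_{n\asymp L}\frac{\Lambda(n)}{\sqrt n}\Big)^2\ll\frac LU.$$

In $|\mathcal B(X,jT)|^2$, a pair $m\ne n$ has $|\xi|=j|\log(m/n)|\gg|m-n|/L$. These pairs contribute
$$\ll\frac1U\sum_{1\le d\ll L}\frac1d\sum_{n\ll L}\Lambda(n)\Lambda(n+d)\ll\frac LU\sum_{d\ll L}\frac1{\varphi(d)}\ll\frac{L\log L}U.$$
Here we used the sieve bound $\sum_{n\le x}\Lambda(n)\Lambda(n+d)\ll xd/\varphi(d)$ for $1\le d\le x$ [9, Chapter 3].

**Step 4: the diagonal.** Fix $T$, and substitute $u=u_n$ for $X$ in the $n$th diagonal term of $|\mathcal B(X,T)|^2$. The $X$-average of the diagonal becomes
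$$\frac1{2\pi\log2}\int|a_T(u)|^2\sum_{z\le n\le2z}\frac{\Lambda(n)^2}n\,du,$$
where $z=z(u,T)\asymp L$. By the prime number theorem with the classical error term, the inner sum is $(\log2)\log L+O(1)$.

Next put $x=\sqrt T\,\eta(\lambda)$, and use $\omega^2\,d\lambda/d\eta=1+O(\min(1,|x|/\sqrt T))$. This gives
$$\int|a_T(u)|^2du=\sqrt T\int|b_T(\lambda)|^2d\lambda=\int_{\mathbb R}|\Psi(x)-\mathbf 1_{x\le0}|^2dx+O(T^{-1/2}\log T).$$
The distributional derivative of $\Psi(x)-\mathbf 1_{x\le0}$ is $\delta_0-(2\pi)^{-1/2}e^{i\pi/4}e^{-ix^2/2}$, where $\delta_0$ is the Dirac mass. Its Fourier transform is $1-e^{i\xi^2/2}$. By Plancherel's theorem and an integration by parts,
$$\int_{\mathbb R}|\Psi(x)-\mathbf 1_{x\le0}|^2dx=\frac1{2\pi}\int_{\mathbb R}\frac{2-2\cos(\xi^2/2)}{\xi^2}\,d\xi=\frac1\pi\int_{\mathbb R}\sin(\xi^2/2)\,d\xi=\frac1{\sqrt\pi}.$$
So the diagonal of $\langle|\mathcal B(X,T)|^2\rangle$ is $(2\pi^{3/2})^{-1}\log L+O(1)$. The same holds with $2T$ in place of $T$.

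Combining Steps 3 and 4, the quantity (20) equals
$$\frac{1+\sqrt2}{2\pi^{3/2}}\log L+O\Big(1+\frac{L\log L}U\Big).$$
This is $O(\log U)$. By (19) and Cauchy–Schwarz, restoring $P+E$ changes it by $O(1)$. ∎
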